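\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm}{\thistheoremname}
\newenvironment{namedthm}[1]
 {\renewcommand{\thistheoremname}{#1}\begin{genericthm}}{\end{genericthm}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\def\spl{\backslash\backslash}

\begin{document}

\title{Guts and Walls in Open Thurston Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agol and Zhang attached a sutured manifold, the guts, to each second homology class of an irreducible 3-manifold with toral boundary and non-degenerate Thurston norm. They proved that the guts are constant in an open Thurston cone when a condition on boundary orientations holds. We describe the guts on the entire cone, with no such condition. Two classes in the cone have equivalent guts exactly when they vanish on the same boundary tori. Where a class vanishes on one more torus, a single solid torus of the guts is traded for a collar of that torus, and nothing else changes. With $n$ boundary tori the guts thus take at most $2^n$ values on a cone, and we construct hyperbolic manifolds that attain this bound. We also determine, for every class, which cohomology classes vanish on its guts.
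\end{abstract}

\maketitle

\section{Introduction}

Thurston \cite{Th1} proved that the fibrations of a 3-manifold over the circle are organized by the unit ball of his norm: if one integral class over an open face is fibered, then all of them are. Gabai's sutured manifolds \cite{Ga} describe what happens for other classes. One cuts along a norm-minimizing surface and discards the product part. What remains is the guts, which Agol \cite{Ag} used in his criterion for virtual fibering. Agol and Zhang \cite{AZ} cut along a maximal family of such surfaces in a class $z$, and proved that the resulting guts $\Gamma(z)$ depend only on $z$, up to ambient isotopy. They are empty exactly when $z$ is fibered.

Agol and Zhang also extended Thurston's theorem \cite[Theorem 1.2]{AZ}. They showed that the guts are constant along an open segment $(v,w)$ in an open Thurston cone, provided that $v$ and $w$ do not induce opposite orientations on any boundary torus. This settles the closed case, in which Huang \cite{Hu} has since studied the dynamics of the guts. For manifolds with boundary there are two results beyond it. Zhang \cite[Theorem 7.7]{Zh} proved that a coarser invariant, the doubled guts, is constant on an open cone under three assumptions: the manifold is hyperbolic, the guts of every class consist of solid tori and thickened tori, and no class in the cone vanishes on two cusps. Duan \cite{Du} proved that a number computed from the guts, the leading coefficient of the $L^2$-Alexander torsion, is constant on every open cone.

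In this paper we determine how the guts themselves vary on an arbitrary open cone. Unless we say otherwise, $M$ is a compact, connected, oriented, irreducible 3-manifold with non-degenerate Thurston norm, and $\partial M$ consists of tori $P_1,\dots,P_n$. For $z\in H_2(M,\partial M;\R)=H^1(M;\R)$, let $\partial_i z\in H_1(P_i;\R)$ be its boundary on $P_i$, and put
\[
\cZ(z)=\{i : \partial_i z=0\}.
\]

Two sutured manifolds will play a special role. A \emph{4-ST} is a solid torus with four longitudinal sutures. A \emph{cusp block} at $P_i$ is a collar of $P_i$ with two essential sutures on its other boundary torus. Write a cusp block as $Q\times S^1$, where $Q$ is an annulus and the sutures are fibers. Its \emph{saddle} is the 4-ST $D\times S^1$, where $D$ is a disk in the interior of $Q$ and the four sutures are fibers. The saddle is unique up to isotopy in the cusp block.

\begin{theorem}\label{main}
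Let $y$ and $z$ be integral classes in the same open Thurston cone.
\begin{enumerate}
\item If $i\in\cZ(z)\setminus\cZ(y)$, then the component of $\Gamma(z)$ containing $P_i$ is a cusp block whose sutures have the slope of $\partial_i y$.
\item Replace these cusp blocks of $\Gamma(z)$ by their saddles, and do the same in $\Gamma(y)$ for $i\in\cZ(y)\setminus\cZ(z)$. The two results are equivalent.
\item $\Gamma(y)$ is equivalent to $\Gamma(z)$ if and only if $\cZ(y)=\cZ(z)$.
\end{enumerate}
\end{theorem}

This gives an invariant of the cone with no hypothesis on the boundary. Let $\overline\Gamma(z)$ be $\Gamma(z)$ with every cusp block replaced by its saddle.

\begin{corollary}\label{cone}
Let $\Delta$ be an open Thurston cone. Up to equivalence, $\overline\Gamma(z)$ is the same for all integral $z\in\Delta$, and so is the number of components of $\Gamma(z)$. The guts $\Gamma(z)$ are constant on the complement of at most $n$ hyperplanes in $\Delta$, and take at most $2^n$ values on $\Delta$.
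\end{corollary}

We call these hyperplanes \emph{walls}. Off the walls, Agol and Zhang computed the kernel of the restriction to the guts \cite[Theorem 1.3]{AZ}. Our construction gives it everywhere.

\begin{theorem}\label{kernel}
Let $z$ be an integral class in an open Thurston cone $\Delta$, and let $V$ be the span of $\Delta$. The kernel of $H^1(M;\R)\to H^1(\Gamma(z);\R)$ is
\[
\{u\in V : \partial_i u=0 \text{ for all } i\in\cZ(z)\}.
\]
\end{theorem}

One would like $\Gamma(z)$ itself to depend only on the open cone. This is false, already for hyperbolic manifolds with one cusp, and the bounds in Corollary \ref{cone} are sharp.

\begin{theorem}\label{sharp}
For every $n\ge1$ there is a finite-volume hyperbolic 3-manifold with $n$ cusps and a top-dimensional open Thurston cone on which the guts take exactly $2^n$ values.
\end{theorem}

As in the proof of \cite[Theorem 1.2]{AZ}, which builds on Oertel's branched surfaces \cite{Oe} and on \cite[Proposition 2.8]{Mi}, we study the complement of two transverse norm-minimizing surfaces. We allow their boundaries to be opposite, and we show that the whole effect of this is confined to collars of the boundary. From \cite{AZ} we use only that the guts are well defined and that the kernel in Theorem \ref{kernel} lies in $V$. Their theorem on cones is recovered along the way.

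\medskip
{\bf Motivation.}

The orientation condition of \cite{AZ} excludes exactly the segments that cross a set $\{\partial_i z=0\}$. Arguments that move around the Thurston sphere of a cusped manifold, such as the volume estimates of \cite{Zh}, have to deal with these segments. Zhang did so by doubling, having observed that a cusp block and a 4-ST have the same doubled guts. Theorem \ref{main} says that this exchange is the only thing that ever happens inside an open cone.

The following picture explains the exchange. On a planar disk with a small hole, consider the closed form $dy+\epsilon\,d\theta$, and multiply by a circle. For small $\epsilon\ne0$ the form has one saddle, which lies to the left or to the right of the hole according to the sign of $\epsilon$. The two positions are isotopic. At $\epsilon=0$ the hole takes the place of the saddle.

\medskip
{\bf Organization.}

Section \ref{sec:prelim} fixes terminology. In Section \ref{sec:prime} we give a criterion, independent of the homology class, for recognizing the guts. In Section \ref{sec:walls} we apply it to all classes on a segment at once and prove Theorem \ref{main}. Theorem \ref{kernel} is proved in Section \ref{sec:kernel} and Theorem \ref{sharp} in Section \ref{sec:examples}. Section \ref{sec:conclusion} shows that non-degeneracy of the norm cannot be dropped, and what survives without it.

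\section{The Thurston Norm and Sutured Blocks}\label{sec:prelim}

Let $x$ be the Thurston norm. An \emph{open Thurston cone} is the cone over the relative interior of a face, of any dimension, of the unit sphere of $x$. Surfaces are compact, oriented (equivalently, co-oriented) and properly embedded, unless stated otherwise. A circle is \emph{essential} if it is not null-homotopic in $M$. A surface is \emph{coherent} if its boundary circles are essential and, on each $P_i$, equally oriented.

Since $x$ is non-degenerate, a connected surface with $\chi\ge0$ is null-homologous and separates $M$. In particular $\partial M$ is incompressible, and no component of a coherent surface is a disk or an annulus.

\begin{definition}
A nonempty surface $S$ is \emph{taut} if it is coherent, all its components have $\chi<0$, and $-\chi(S)=x([S])$. A \emph{$z$-surface} is a taut surface representing a positive multiple of $z$.
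\end{definition}

These are the properly norm-minimizing surfaces of \cite{AZ}. We use the following standard facts \cite{Th1}. Every nonzero integral class has a taut representative. Taut surfaces are incompressible and boundary incompressible. A union of components of a taut surface is taut, and parallel components have the same co-orientation. A disjoint union of $z$-surfaces is a $z$-surface. If $z$ is primitive, every $z$-surface is a disjoint union of taut surfaces representing $z$.

\begin{lemma}\label{replace}
Let $S$ be taut and let $S_0\subset S$ be a subsurface cut off by essential circles. Let $S_1$ be a surface without sphere or disk components, mapped into $M$ so that $(S\setminus S_0)\cup S_1$ is a singular surface homologous to $S$. Then $\chi(S_1)\le\chi(S_0)$.
\end{lemma}

\begin{proof}
The singular surface has no sphere or disk components. By \cite[Corollary 6.18]{Ga}, the norm defined by singular surfaces equals $x$.
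\end{proof}

We also use Waldhausen's description of surfaces in a product $B\times[0,1]$, where $B$ has no disk or sphere components \cite[Proposition 3.1 and Lemma 3.4]{Wa}. A connected incompressible surface, not a disk or a sphere, whose boundary consists of cores of $\partial B\times[0,1]$ is either isotopic to a component of a level $B\times\{t\}$, or is an annulus parallel into $\partial B\times[0,1]$. Disjoint incompressible annuli joining $B\times\{0\}$ to $B\times\{1\}$ can be made vertical.

If $S$ is taut, the manifold $M\spl S$ obtained by cutting along $S$ is sutured. Each of $R_+$ and $R_-$ is a copy of $S$, and the co-orientation points outward along $R_+$. What is left of $\partial M$ forms the sutured annuli and tori. The sutured tori are the $P_i$ with $\partial_i[S]=0$.

\begin{definition}
A \emph{block system} of $S$ is a compact submanifold $X\subset M\spl S$ with the following properties.
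\begin{enumerate}
\item The closure of its complement is a product $W=B\times[0,1]$, with $W\cap R_-=B\times\{0\}$ and $W\cap R_+=B\times\{1\}$.
\item $\partial B\times[0,1]$ is the disjoint union of the frontier of $X$ and all the sutured annuli of $M\spl S$.
\item The cores of the frontier annuli are essential.
\end{enumerate}
The components of $X$ are \emph{blocks}, and those of $W$ are \emph{windows}. We say that $X$ is a block system \emph{for $z$} if, after an ambient isotopy, it is a block system of some $z$-surface.
\end{definition}

A block $G$ is a sutured manifold with $R_\pm(G)=G\cap R_\pm$, and its sutured annuli form its frontier. The surfaces $R_\pm(G)$ and $B$ are $\pi_1$-injective in $M$ and have no disk, sphere or torus components. Two sutured submanifolds of $M$ are \emph{equivalent} if an ambient isotopy carries one to the other, respecting $R_+$, $R_-$ and the sutures.

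A \emph{product annulus} in $G$ is an incompressible annulus joining $R_-(G)$ to $R_+(G)$. A block is \emph{reduced} if it is not a product sutured manifold and each product annulus in it is parallel to a sutured annulus. A reduced block has no essential product disk either, as one sees from the frontier of a neighborhood of such a disk and the sutured annuli that it meets.

To \emph{reduce} a block, cut it along a maximal family of disjoint non-parallel product annuli and move the product pieces into the windows. This operation makes no reference to $S$. A block system of $S$ whose blocks are reduced is the \emph{guts} of $M\spl S$, as defined in \cite[Section 2]{AZ}. Note that the guts meet $\partial M$ only in sutured tori.

A \emph{facet surface} for a primitive class $z$ is a maximal union of disjoint, non-parallel taut surfaces representing $z$. Call a $z$-surface $F$ \emph{saturated} if each component of each $z$-surface disjoint from $F$ is parallel to a component of $F$. Facet surfaces are saturated. Conversely, a saturated surface becomes a facet surface after adding or deleting parallel copies of its components, and this does not affect the guts. So \cite[Theorem 1.1]{AZ} reads as follows.

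\begin{theorem}[Agol--Zhang]\label{unique}
Up to equivalence, the guts of $M\spl F$ are the same for all saturated $z$-surfaces $F$.
\end{theorem}

This defines $\Gamma(z)$ for every nonzero integral class $z$. It depends only on the ray through $z$.

\section{Guts Components as Prime Blocks}\label{sec:prime}

\begin{definition}
Let $G$ be a block or a component of $M\spl S$. A surface $H\subset G$ \emph{separates the ends} if
\begin{enumerate}
\item it has no sphere or disk components,
\item $\partial H$ consists of one core of each sutured annulus, and
\item $H$ is the frontier of a submanifold, its \emph{upper side}, which contains $R_+(G)$ and misses $R_-(G)$.
\end{enumerate}
We co-orient $H$ toward its upper side. It is \emph{horizontal} if moreover $\chi(H)=\chi(R_+(G))$. A connected surface in $G$ is \emph{peripheral} if it is parallel, with its co-orientation, to a component of $R_+(G)$ or $R_-(G)$, by a product region whose vertical boundary lies in the sutured annuli.
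\end{definition}

If $H$ separates the ends of a block $G$, then Lemma \ref{replace} gives
\begin{equation}\label{ineq}
\chi(H)\le\chi(R_+(G)),\qquad \chi(H)\le\chi(R_-(G)).
\end{equation}
Taking for $H$ the push-ins of $R_-(G)$ and $R_+(G)$, we see that $\chi(R_+(G))=\chi(R_-(G))$ and that both push-ins are horizontal.

\begin{definition}
A block is \emph{prime} if it is reduced and, in every horizontal surface, each component with $\chi<0$ is peripheral.
\end{definition}

In a 4-ST or a cusp block, a product annulus is parallel to a boundary annulus containing exactly one suture. So these blocks are reduced. They have $\chi(R_+)=0$, so they are prime.

Primeness is a property of the block alone. The next two propositions therefore let us compute the guts of many classes at once.

\begin{proposition}\label{recognize}
A block system for $z$ whose blocks are prime is the guts of a saturated $z$-surface, up to ambient isotopy. Hence it is equivalent to $\Gamma(z)$.
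\end{proposition}

\begin{proposition}\label{refine}
Let $X$ be a union of blocks of some block system. There is a union $X^{\mathrm{pr}}\subset X$ of prime blocks with the following property. Whenever a disjoint union $X\cup X_1$ is a block system for a class $y$, so is $X^{\mathrm{pr}}\cup X_1$.
\end{proposition}

We need four lemmas. Torus components are the main source of difficulty, and we write $Y^\circ$ for a surface $Y$ with its torus components deleted.

\begin{lemma}\label{insert}
Let $S$ be a $z$-surface and let $Y$ be horizontal in a component $N$ of $M\spl S$. There is a $z$-surface $S'$ consisting of $S$, $Y^\circ$ and parallel copies of some components of $S$. If $X$ is a block system of $S$ and $Y$ meets each window of $N$ in one level, then $X$ cut along $Y^\circ$ is a block system of $S'$.
\end{lemma}

\begin{proof}
Add to $S\cup Y$ a parallel copy of each component of $S$ that does not appear in $R_+(N)$. Since $Y$ is homologous to $R_+(N)$, the result represents $2[S]$. It is coherent, contains no sphere, and has Euler characteristic $2\chi(S)$. Deleting its tori changes neither its class nor its Euler characteristic, and leaves a taut surface $S'$. For the last statement, note that $Y^\circ$ meets each window in a level or not at all.
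\end{proof}

\begin{lemma}\label{annuli}
Let $D$ be an incompressible annulus in a reduced block $G$. Suppose that one circle of $\partial D$ is a core of a sutured annulus, and that the other is such a core or lies in $R_\pm(G)$. Then $D$ is parallel into $\partial G$. If both circles are cores, and at both the co-orientation of $D$ points toward $R_+(G)$, then $D$ is peripheral.
\end{lemma}

\begin{proof}
Slide the ends of $D$ off the sutured annuli so that one lies in $R_+(G)$ and the other in $R_-(G)$. We get a product annulus, which is parallel to an annulus in $\partial G$ containing exactly one sutured annulus. Sliding back, we see that $D$ is parallel to an annulus $D'\subset\partial G$ that contains at most two components of $R_+(G)\cup R_-(G)$.

In the second case, the region of parallelism lies on one side of $D$. So $D'$ leaves both of its boundary circles toward $R_+(G)$, or both toward $R_-(G)$. Components of $R_+(G)$ and $R_-(G)$ alternate along $D'$. Hence $D'$ contains an odd number of them, that is, exactly one.
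\end{proof}

The next lemma is close to the classification of guts of hyperbolic manifolds in \cite[Section 3]{Zh}.

\begin{lemma}\label{annular}
Suppose that a component $E$ of $R_\pm(G)$ is an annulus, where $G$ is prime. Then $G$ is a 4-ST, or $E$ lies on a torus of $\partial G$ that has exactly two sutures.
\end{lemma}

\begin{proof}
Say $E\subset R_-(G)$. Let $A,A'$ be the sutured annuli next to $E$, and let $R,R'$ be the components of $R_+(G)$ next to them, possibly with $R=R'$. Let $C$ be a push-in of $R\cup A\cup E\cup A'\cup R'$. Together with a shallower push-in of $E$ and push-ins of the other components of $R_+(G)$, it forms a horizontal surface. If $C$ is a torus, we are in the second case.

Otherwise $C$ is peripheral, by primeness or by Lemma \ref{annuli}. The collar on the upper side of $C$ contains both $R$ and $E$, so it is not the region of parallelism. Thus $C$ is parallel to a component $R''\ne E$ of $R_-(G)$. We get $G\cong C\times[0,1]$, with ends $R''$ and $R\cup A\cup E\cup A'\cup R'$.

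Let $c\subset R$ be a circle parallel to $A\cap R$. The product annulus $c\times[0,1]$ is parallel to a sutured annulus next to $R''$, which is neither $A$ nor $A'$. So $c$ is parallel in $R$ to two different boundary circles, and $R$ is an annulus distinct from $R'$. Likewise $R'$ is an annulus. Hence $G$ is a 4-ST.
\end{proof}

The following is the counterpart of the fact from \cite[Section 3]{AZ} that a facet surface separates the components of its guts.

\begin{lemma}\label{separate}
A block system for $z$ is, after an isotopy, a block system of a $z$-surface $S$ such that each component of $M\spl S$ contains at most one block.
\end{lemma}

\begin{proof}
Choose $S$ to maximize the number of components of $M\spl S$ that contain blocks. Suppose that a component $N$ contains more than one. Call a window of $N$ a \emph{bridge} if it meets two different blocks. Since $N$ is connected, there is a bridge.

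For a set $J$ of blocks of $N$, form a horizontal surface $Y_J\subset N$ from a level in each window, the push-ins of $R_+(G)$ for $G\in J$, and the push-ins of $R_-(G)$ for $G\notin J$. Suppose that a bridge meets $G\in J$ and $G'\notin J$. We claim that the component of $Y_J$ through this bridge is a torus.

If it is not, a path from $G$ to $G'$ through the bridge crosses $Y_J^\circ$ exactly once. Now $Y_J^\circ$ is null-homologous in $(N,\partial N)$, because $Y_J$ is and every torus separates. So $Y_J^\circ$ separates $G$ from $G'$. Cutting blocks along push-ins only splits off products, so Lemma \ref{insert} contradicts the choice of $S$. This proves the claim. In particular, the base of every bridge is an annulus.

Start in a bridge and enter one of its two blocks, say $G$. Let $J$ consist of all blocks other than $G$. By the claim, the component of $Y_J$ that we are on is a torus. It follows annular components of $R_-(G)$ and windows with annular base until it reaches another bridge. Up to that point it is parallel to $R_-(N)$. Repeat the argument with the block at the far end of the new bridge, and so on. We find that a component of $R_-(N)$ is a closed chain of annuli. This is impossible, since $S$ has no torus component.
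\end{proof}

\begin{proof}[Proof of Proposition \ref{recognize}]
Take $S$ as in Lemma \ref{separate}. The blocks are reduced, so they form the guts of $M\spl S$. We must show that $S$ is saturated.

Let $\Sigma$ be a $z$-surface disjoint from $S$, and let $N$ be a component of $M\spl S$. Since $z$ vanishes on $N$, there is a locally constant function $g\colon N\setminus\Sigma\to\Z$ that increases by one when $\Sigma$ is crossed positively. Add to $\Sigma$ many parallel copies of $S$, on both sides of $S$. Then each original component of $\Sigma\cap N$ lies in the frontier $Y$ of a set $\{g\ge k\}$ that contains $R_+(N)$ and misses $R_-(N)$.

All circles of $\partial Y$ are oriented like those of $\partial S$, so $Y$ meets each sutured annulus of $N$ once. Also $Y$ and $R_+(N)$ are homologous taut surfaces, so $\chi(Y)=\chi(R_+(N))$. It suffices to prove that $Y$ is parallel to $R_+(N)$ or to $R_-(N)$. If $N$ contains no block, this follows from Waldhausen's description. So let $G$ be the block of $N$, and write $B\times[0,1]$ for the union of the windows of $N$.

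\emph{Step 1: a horizontal surface in $G$.}
Isotope $Y$ to meet the sutured annuli of $G$ minimally. It meets them in cores, and it meets each window in an odd number of levels. On each sutured annulus of $G$, number the circles of $Y$ from bottom to top. Join the second to the third, the fourth to the fifth, and so on, by subannuli pushed into $G$. We call these \emph{tubes}. This turns $Y\cap G$ into a surface $H$ that separates the ends of $G$. By \eqref{ineq},
\[
\chi(Y)=\chi(H)+\chi\bigl(Y\cap (B\times[0,1])\bigr)\le\chi(R_+(G))+\chi(B)=\chi(Y).
\]
So $H$ is horizontal, and each window whose base has $\chi<0$ contains just one level of $Y$. The same is true of each window that meets $\partial M$. Every other window has an annulus as its base and has both ends on $G$. Call such a window \emph{thin}.

\emph{Step 2: the case without tubes.}
Here $H=Y\cap G$ has no torus component, so all its components are peripheral, by primeness and Lemma \ref{annuli}. The product region of one component contains no other. Indeed, the other component would be closed and parallel to the first. But adjacent parallel components of a frontier have opposite co-orientations, which is impossible in the taut surface $Y$.

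So the product regions are disjoint collars. The rest of $G$ is connected and lies on one side of $H$. If that is the lower side, $H$ is a push-in of $R_+(G)$, and otherwise it is a push-in of $R_-(G)$. Each window contains one level, so $Y$ is parallel to $R_+(N)$ or $R_-(N)$.

\emph{Step 3: a tube forces $G$ to be a 4-ST.}
Suppose that there is a tube at the sutured annulus $A$. The window at $A$ is then thin. Let $c$ be the core of the tube and $H_0$ the component of $H$ containing it. A small annulus $D$, with interior disjoint from $H$, joins $c$ to a core of $A$.

We claim that a component of $Y\cap G$ attached to this tube is an annulus. This is clear if $\chi(H_0)=0$. If $\chi(H_0)<0$, then $H_0$ is peripheral, and it is enough to show that $c$ is boundary parallel in $H_0$. If $D$ lies in the product region of $H_0$, it gives a homotopy from $c$ to $\partial H_0$ inside that region. If not, extend $D$ vertically across the product region to $R_\pm(G)$. By Lemma \ref{annuli}, the new end is parallel in $\partial G$ to a core of $A$, so it is boundary parallel in $R_\pm(G)$. The claim follows in both cases.

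By Lemma \ref{annuli}, this annular component of $Y\cap G$ is parallel into $\partial G$. By minimality, it is not parallel into $A$. So a component of $R_\pm(G)$ next to $A$ is an annulus, and Lemma \ref{annular} applies.

Suppose that $A$ lies on a torus of $\partial G$ with two sutures. If the thin window at $A$ returns to this torus, then $S$ has a torus component. If it ends on another component of $\partial G$, then a push-in of the torus does not separate $M$. Both are impossible, so $G$ is a 4-ST.

\emph{Step 4: a 4-ST with a thin window.}
Since $S$ has no torus component, the thin window joins two opposite sutured annuli of $G$, and there is no second thin window. The union $K$ of $G$ and the thin window is a circle bundle over a M\"obius band. It has two sutured annuli, and $Y$ meets each of them once.

The surface $Y\cap K$ is a union of annuli bounded by fibers, and it has no closed component. Hence it is a single annulus, isotopic to the preimage of an arc. This arc separates the M\"obius band, so it cuts off a disk. Therefore $Y\cap K$ is parallel to $R_+(K)$ or $R_-(K)$. The remaining windows contain one level each, so $Y$ is again parallel to $R_+(N)$ or $R_-(N)$.
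\end{proof}

\begin{proof}[Proof of Proposition \ref{refine}]
First reduce the blocks of $X$. If a block $G$ is not prime, choose a horizontal surface $H\subset G$ with a non-peripheral component $C$ such that $\chi(C)<0$. Cut $G$ along the union $H^-$ of the components of $H$ with $\chi<0$, reduce the pieces, and repeat. All these choices are made inside $X$, independently of $y$ and $X_1$.

We check that each step preserves the property of being a block system for $y$. Let $S$ be the current $y$-surface and $N$ the component of $M\spl S$ containing $G$. Extend $H$ to a horizontal surface $Y\subset N$, using a level in each window and the push-in of $R_+$ in each other block. Let $S'$ be given by Lemma \ref{insert}.

The surface $Y^\circ$ contains $H^-$. Its other pieces inside blocks are push-ins or annuli of $H$, and these annuli are peripheral by Lemma \ref{annuli}. Cutting along these other pieces only splits off products, which we move into the windows. So, up to isotopy, the system obtained by cutting along $H^-$ is a block system of $S'$.

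To see that the process stops, follow it for one fixed $y$. Let $\widehat C$ be the component of $S'$ containing $C$, and suppose that it is parallel to a component of $S$. An innermost product region lies in $N$, between $\widehat C$ and a component of $R_\pm(N)$. Each sutured annulus of $G$ meets $Y$ once, so it either misses this region or meets it in an annulus joining the two ends. These annuli can be made vertical, and then $C$ is peripheral, a contradiction. Thus each step increases the number of pairwise non-parallel components of a taut surface. This number is bounded by Haken finiteness \cite[Chapter III]{Ja}.
\end{proof}

\section{Guts and Walls}\label{sec:walls}

\begin{namedthm}{Theorem \ref{main}}
Let $y$ and $z$ be integral classes in the same open Thurston cone.
\begin{enumerate}
\item If $i\in\cZ(z)\setminus\cZ(y)$, then the component of $\Gamma(z)$ containing $P_i$ is a cusp block whose sutures have the slope of $\partial_i y$.
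\item Replace these cusp blocks of $\Gamma(z)$ by their saddles, and do the same in $\Gamma(y)$ for $i\in\cZ(y)\setminus\cZ(z)$. The two results are equivalent.
\item $\Gamma(y)$ is equivalent to $\Gamma(z)$ if and only if $\cZ(y)=\cZ(z)$.
\end{enumerate}
\end{namedthm}

The proof rests on a description of the guts along a whole segment. For nonzero integral classes $v$ and $w$, let $I=I(v,w)$ be the set of $i$ such that $\partial_i v$ is nonzero and is a negative multiple of $\partial_i w$. We write $aS\oplus bT$ for the double curve sum, or oriented cut-and-paste, of $a$ parallel copies of $S$ and $b$ parallel copies of $T$. The first lemma is a version of \cite[Proposition 2.8]{Mi} that allows $I\neq\emptyset$.

\begin{lemma}\label{position}
Let $S$ be a taut surface representing $v$. There is a taut surface $T$ representing $w$ such that
\begin{enumerate}
\item $T$ is transverse to $S$, and $\partial T$ meets $\partial S$ minimally,
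\item every circle of $S\cap T$ is essential, and
\item for all $a,b\ge1$, every component of $aS\oplus bT$ has $\chi<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the taut surfaces representing $w$ and satisfying (1), choose $T$ with the fewest circles in $S\cap T$. Then (2) holds by the usual innermost disk argument. A \emph{patch} is the closure of a component of $S\setminus T$ or $T\setminus S$. Suppose that a component $U$ of $aS\oplus bT$ has $\chi(U)\ge0$.

The boundary circles of $aS\oplus bT$ are essential, and they are equally oriented on $P_i$ unless $i\in I$. So $U$ is not a disk. If it is an annulus, then it is null-homologous. In that case $\partial U$ lies on one $P_i$ with $i\in I$, and consists of a copy of a circle of $\partial S$ and a copy of a circle of $\partial T$. No arc of $S\cap T$ ends on such a torus. Hence, in every case, $U$ is made of copies of patches glued along essential circles. These patches are therefore annuli, and $U$ is a torus or an annulus.

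Since $U$ is connected and separates $M$, an arc that crosses $aS\oplus bT$ only positively meets $U$ at most once. There is such an arc crossing all copies of a given patch, and another crossing all $a+b$ sheets near a given circle of $S\cap T$. So $U$ uses each patch at most once and passes each circle at most once. We may thus regard $U$ as embedded in $S\cup T$. It contains patches of both surfaces, since neither has a torus or annulus component. Let $r\ge1$ be the number of circles of $S\cap T$ on $U$.

Delete from $T$ the patches that lie in $U$, and insert the patches of $S$ that lie in $U$, with reversed orientation. The result is the cycle $T-U$, which represents $w$. It crosses itself at the circles where $U$ passes straight along $S$. Resolve these crossings by oriented cut-and-paste to get an embedded surface $T'$. Then $\chi(T')=\chi(T)$, and $T'$ has no spheres or disks, because all cutting was along essential circles. If $U$ is an annulus, one circle of $\partial T$ has been replaced by a reversed circle of $\partial S$ on a torus $P_i$ with $i\in I$. So $T'$ is coherent, and $(T')^\circ$ is taut.

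Now push each inserted annulus off $S$. At each end that lies on a circle of $S\cap T$, the annulus is attached to a piece of $T$ that leaves $S$ on a definite side. We push it to that side there. The push-off has to cross $S$ only if both ends are of this kind and the two sides differ, and then it crosses in one circle.

The $r$ old circles have disappeared. At most $r-1$ inserted annuli have both ends on circles of $S\cap T$. Indeed, if $U$ is an annulus, exactly $r-1$ of its patches have both ends on such circles. If $U$ is a torus, it has $r$ patches and at least one belongs to $T$. So $(T')^\circ$ satisfies (1) and meets $S$ in fewer circles than $T$ does, a contradiction.
\end{proof}

In a collar $Q\times S^1$, where $Q$ is an annulus, call a block \emph{fibered} if it is the preimage of a subsurface of $Q$ and its sutures are fibers.

\begin{proposition}\label{segment}
Let $v,w$ be nonzero integral classes with $x(v+w)=x(v)+x(w)$. There exist
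\begin{itemize}
\item disjoint collars $C_i=Q_i\times S^1$ of $P_i$, for $i\in I$, whose fibers have the slope of $\partial_i v$,
\item integers $m_i\ge1$, for $i\in I$, and
\item a sutured submanifold $X_0$, disjoint from the collars, on which $v$ and $w$ vanish,
\end{itemize}
with the following property. For all positive integers $a$ and $b$, the guts $\Gamma(av+bw)$ are equivalent to the union of $X_0$ and $m_i$ fibered blocks in each $C_i$. If $\partial_i(av+bw)\ne0$, the blocks in $C_i$ are all 4-STs. Otherwise one is a cusp block at $P_i$ and the others are 4-STs.
\end{proposition}

\begin{proof}
Take $S$ and $T$ as in Lemma \ref{position}. For $i\in I$, choose $C_i$ so that $S\cup T$ meets it in the preimage of radial arcs of $Q_i$. Let $M'$ be the closure of the complement of the collars. We call the circle of $\partial Q_i$ under $P_i$ \emph{inner}, and the other one \emph{outer}.

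The points of $S\cup T$ on the outer circle have signs, given by their co-orientations. Those of $S$ have one sign and those of $T$ have the other. They fall into $2m_i$ maximal \emph{runs} of equal sign, which defines $m_i$. We call the $2m_i$ intervals between consecutive runs \emph{turns}.

\emph{Step 1: a taut surface for $av+bw$.}
Since the guts depend only on the ray, we may assume that $a,b\ge2$. Start with $(aS\oplus bT)\cap M'$. Each run now has at least two points. In $Q_i$, join the two endpoints of each turn by an arc parallel to that turn. Then repeatedly join two points of opposite sign that are adjacent among the points not yet used. When all remaining points have the same sign, join them to the inner circle. All these arcs can be taken disjoint.

Let $\Sigma$ be the surface obtained by adding the preimages of the arcs. It is coherent and represents $av+bw$. We have only added annuli, so all its components have $\chi<0$. Moreover
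\[
-\chi(\Sigma)=a\,x(v)+b\,x(w)=x(av+bw),
\]
because $x$ is linear on the cone spanned by $v$ and $w$. So $\Sigma$ is taut.

\emph{Step 2: the blocks outside the collars.}
Let $X'$ be $M'$ cut open along $S\cup T$. Its boundary contains two copies of each patch, which we assign to $R_+$ or $R_-$ by their co-orientations. The annulus over a turn lies between two copies of the same kind, and we assign it to that kind too. The corners where $R_+$ meets $R_-$, together with the rest of $\partial M'$, form the sutures. The sutured manifold $X'$ does not depend on $a$ and $b$.

The manifold $M'$ cut along $\Sigma$ is obtained from $X'$ by attaching a product along the sutures. This product consists of the regions between parallel copies of patches and the channels opened by the cut-and-paste. The region of $C_i$ between a turn and its arc merely thickens $X'$.

Remove from $X'$ a collar of its sutured annuli, and delete the components that are balls with one suture. Everything removed is a product. Call the result $X$. We claim that the sutures of $X$ are essential.

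This is clear for a suture parallel to a circle of $S\cap T$ or of $\partial S\cup\partial T$. Any other suture runs along arcs of $S\cap T$, so the product region next to it meets $\partial M$. Suppose that such a suture is inessential. Then the two boundary circles of its annulus bound disks in $R_+(M\spl\Sigma)$ and $R_-(M\spl\Sigma)$. These disks contain no essential circle and miss $\partial M$. So they lie on the side of $X'$ and meet no other sutured annulus. By irreducibility, this component of $X'$ is a ball with one suture, and it has been deleted. The claim follows.

\emph{Step 3: the blocks in the collars.}
Remove from $Q_i$ the $2m_i$ bigons between the turns and their arcs. What remains is an annulus whose outer boundary has $2m_i$ sutured intervals, one for each run. The inner circle is also sutured. For a region with $s$ sutured intervals, put
\[
\iota=\tfrac{s}{2}-\chi .
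\]
Our annulus has $\iota=m_i$. Cutting along one of the remaining arcs of Step 1, or along an arc from $R_-$ to $R_+$, increases the total of $s$ by $2$ and the total of $\chi$ by $1$. So the total of $\iota$ is unchanged.

Cut along the remaining arcs of Step 1. No arc reaches the inner circle exactly when $\partial_i(av+bw)=0$, and in that case one region is an annulus containing the inner circle. All other regions are disks. Each region has $2k$ sutured intervals for some $k\ge1$.

A disk with $k=1$ gives a product and has $\iota=0$. Arcs from $R_-$ to $R_+$ divide a disk with $k\ge2$ into $k-1$ disks with four sutured intervals. They divide the annulus into $k-1$ such disks and an annulus with two sutured intervals. Each of these final pieces has $\iota=1$, so there are $m_i$ of them. Their preimages, pushed off their sutured annuli, are fibered blocks as in the statement. Let $X_1$ be the union of these blocks over all $i\in I$.

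\emph{Step 4: recognizing the guts.}
By Steps 1--3, $X\cup X_1$ is a block system for $av+bw$, and $X$ does not depend on $a$ and $b$. Put $X_0=X^{\mathrm{pr}}$. By Proposition \ref{refine}, $X_0\cup X_1$ is a block system for $av+bw$. Its blocks are prime, so by Proposition \ref{recognize} it is equivalent to $\Gamma(av+bw)$. Finally $X_0$ is disjoint from $S$ and $T$, so $v$ and $w$ vanish on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $y$ and $z$ are proportional, there is nothing to prove beyond Theorem \ref{unique}. Otherwise choose integral classes $v,w$ in the open cone such that $y$ and $z$ are both positive rational combinations of $v$ and $w$. Apply Proposition \ref{segment}.

For $i\notin I$, the class $\partial_i(av+bw)$ vanishes for all $a,b>0$ or for none. For $i\in I$, it vanishes on exactly one ray, and elsewhere it has the slope of the fibers of $C_i$. So $\cZ(y)$ and $\cZ(z)$ agree outside $I$, and each $i\in I$ belongs to at most one of them. This gives (1).

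After the replacements in (2), both sutured manifolds consist of $X_0$ and $m_i$ fibered 4-STs in each $C_i$. These lie over disjoint disks in the interior of $Q_i$. The boundary of each disk is divided into eight arcs, labelled cyclically by $R_+$, suture, $R_-$, suture, twice over. Any two families of $m_i$ such labelled disks are related by an isotopy of $Q_i$ that fixes its boundary. Multiplying by $S^1$ gives an isotopy of $M$ supported in the collars. This proves (2).

If $\cZ(y)=\cZ(z)$, then (2) says that the guts are equivalent. Conversely, $\Gamma(z)$ contains $P_i$ exactly when $i\in\cZ(z)$, and an isotopy of $M$ preserves each $P_i$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cone}]
An equivalence carries cusp blocks to cusp blocks and their saddles to saddles. So the statements on $\overline\Gamma$ and on the number of components follow from Theorem \ref{main}(2). The bound $2^n$ follows from part (3).

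Let $V$ be the span of $\Delta$. Suppose that $\partial_i$ is not zero on $V$ but vanishes on an integral class $z\in\Delta$. By part (1), all integral $y\in\Delta$ with $\partial_i y\ne0$ have the same slope on $P_i$, namely that of the sutures of the cusp block of $\Gamma(z)$. These classes span $V$. So $\partial_iV$ is a line, and $V\cap\ker\partial_i$ is a hyperplane of $V$. Off these hyperplanes $\cZ$ is constant, and hence so are the guts.
\end{proof}

\section{The Kernel of the Restriction Map}\label{sec:kernel}

\begin{namedthm}{Theorem \ref{kernel}}
Let $z$ be an integral class in an open Thurston cone $\Delta$, and let $V$ be the span of $\Delta$. The kernel of $H^1(M;\R)\to H^1(\Gamma(z);\R)$ is
\[
\{u\in V : \partial_i u=0 \text{ for all } i\in\cZ(z)\}.
\]
\end{namedthm}

\begin{proof}
Both subspaces are rational, so it is enough to consider integral $u$. The first assertion of \cite[Theorem 1.3]{AZ}, which has no hypothesis on the boundary, says that a class vanishing on $\Gamma(z)$ lies in $V$. Such a class also vanishes on the tori $P_i\subset\Gamma(z)$, for $i\in\cZ(z)$. This gives one inclusion.

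Conversely, let $u\in V$ satisfy $\partial_iu=0$ for all $i\in\cZ(z)$. For large $k$, the classes $v=kz+u$ and $w=kz-u$ lie in $\Delta$. They both vanish on $P_i$ for $i\in\cZ(z)$, and for large $k$ they are not opposite on any other boundary torus. So $I(v,w)=\emptyset$. By Proposition \ref{segment}, $\Gamma(z)=\Gamma(v+w)$ is equivalent to $X_0$. Both $v$ and $w$ vanish on $X_0$, and hence so does $u$.
\end{proof}

In particular, the rank of the restriction map is the codimension of $\Delta$ plus the rank of $\bigoplus_{i\in\cZ(z)}\partial_i$ on $V$.

\section{Examples of Walls}\label{sec:examples}

\begin{namedthm}{Theorem \ref{sharp}}
For every $n\ge1$ there is a finite-volume hyperbolic 3-manifold with $n$ cusps and a top-dimensional open Thurston cone on which the guts take exactly $2^n$ values.
\end{namedthm}

Drilling a curve out of a fiber produces a cusp block \cite[Example 7.1]{AZ}. To produce a wall, we drill a separating curve.

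Let $\Sigma$ be a closed surface of genus $2n$. Choose disjoint curves $c_1,\dots,c_n$ that cut off nested subsurfaces of genus $1,\dots,n$. They divide $\Sigma$ into pieces $\Sigma_0,\dots,\Sigma_n$, with $c_i$ between $\Sigma_{i-1}$ and $\Sigma_i$. Let $\phi$ be a pseudo-Anosov map of $\Sigma$ that does not have $1$ as an eigenvalue on $H_1(\Sigma;\R)$. Such maps exist because every integral symplectic matrix is induced by a pseudo-Anosov map \cite{Pa}.

The mapping torus $M_\phi$ has first Betti number one. Let $M$ be obtained from it by removing open neighborhoods of $c_1,\dots,c_n$, placed in one fiber. We regard the $\Sigma_j$ as surfaces in $M$.

\begin{lemma}
The interior of $M$ is hyperbolic of finite volume.
\end{lemma}

\begin{proof}
The surfaces $\Sigma_j$ are incompressible and cut $M$ into $\Sigma\times[0,1]$, so $M$ is irreducible. A fiber disjoint from the $c_i$ is a closed incompressible surface of genus at least two. Since $\partial M\ne\emptyset$, this shows that $M$ is not Seifert fibered. By Thurston's hyperbolization theorem \cite{Th2}, it remains to show that every incompressible torus $T$ is boundary parallel.

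Make $T$ meet $\bigcup\Sigma_j$ minimally. The intersection is nonempty, and it cuts $T$ into incompressible annuli in $\Sigma\times[0,1]$. Each is vertical, or is parallel to an annulus in one end. In the second case that annulus contains one of the drilled curves, by minimality. It contains only one, because the curves are not parallel.

Lift $T$ to the infinite cyclic cover $\Sigma\times\R$ of $M_\phi$, where the drilled curves at height $k$ are the $\phi^k(c_i)$. All circles in which the lift meets integer heights are homotopic to one essential curve $d\subset\Sigma$. No nonzero power of $\phi$ preserves $d$, so the lift is a torus.

The curves $\phi^k(c_i)$ are pairwise non-isotopic, since the $c_i$ have different topological types and $\phi$ is pseudo-Anosov. So all non-vertical annuli in the lift enclose the same drilled curve. The highest and the lowest annuli are non-vertical, so the lift meets only one integer height. Its annuli are then nested around that curve from above and from below. The two innermost ones have the same boundary, so they make up all of $T$. Thus $T$ is boundary parallel.
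\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $z=\sum_j[\Sigma_j]$, which is the class of a fiber. For a suitable generator $\lambda_i$ of the slope of $\partial\Sigma_i$ on $P_i$,
\begin{equation}\label{bdry}
\partial_i\Bigl(\sum_j a_j[\Sigma_j]\Bigr)=(a_{i-1}-a_i)\lambda_i .
\end{equation}
Since $z\ne0$, the classes $[\Sigma_j]$ are independent. As $b_1(M)\le b_1(M_\phi)+n=n+1$, they form a basis.

A taut surface representing $z$ is closed, and it represents the fiber class of $M_\phi$. So $x(z)\ge-\chi(\Sigma)$. On the other hand,
\[
x(z)\le\sum_j x([\Sigma_j])\le-\sum_j\chi(\Sigma_j)=-\chi(\Sigma).
\]
Equality holds throughout, so $x$ is linear on the cone spanned by the $[\Sigma_j]$. The set of classes with all $a_j>0$ is open. It therefore lies in a single top-dimensional open Thurston cone $\Delta$.

For any $J\subset\{1,\dots,n\}$ we can choose positive integers $a_j$ with $a_{i-1}=a_i$ exactly for $i\in J$. By \eqref{bdry}, the resulting class $y\in\Delta$ has $\cZ(y)=J$. By Theorem \ref{main}(3), the guts take exactly $2^n$ values on $\Delta$.
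\end{proof}

\begin{example}
The guts in these manifolds can be written down. Cutting $M$ along a closed fiber leaves $\Sigma\times[0,1]$ with the curves $c_i\times\{1/2\}$ drilled out. Vertical annuli on both sides of each curve cut off $n$ cusp blocks, and the rest is a product. By Proposition \ref{recognize}, these blocks form $\Gamma(z)$.

By Theorem \ref{main}(2), the guts of $\sum a_j[\Sigma_j]$, with all $a_j>0$, consist of a cusp block for each $i$ with $a_{i-1}=a_i$ and a 4-ST for each other $i$. The map $H^1(M;\R)\to H^1(\Gamma(z);\R)$ has rank $n$, although $z$ lies in a top-dimensional open cone. So the boundary hypotheses in \cite[Theorems 1.2 and 1.3]{AZ} cannot simply be deleted.
\end{example}

\section{Conclusion}\label{sec:conclusion}

Theorem \ref{main} settles how the guts vary in an open cone when the norm is non-degenerate. Without that hypothesis the guts are not even well defined.

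\begin{example}
Let $M$ be the double of a hyperbolic manifold $X$ with three boundary tori $T_1,T_2,T_3$, oriented as $\partial X$. The only relation among their classes is $[T_1]+[T_2]+[T_3]=0$, and every non-separating torus is parallel to one of them. So $z=[T_1]-[T_2]$ has exactly three norm-minimizing representatives without null-homologous subcollections:
\[
T_1-T_2,\qquad 2T_1+T_3,\qquad -2T_2-T_3 .
\]
They can be made disjoint, and their union is then a facet surface. The two copies of $T_3$ have opposite orientations and can be placed in either order. For one order $T_3$ lies in $R_+(X)$, and for the other it lies in $R_-(X)$. The two facet surfaces thus leave inequivalent sutured manifolds.
\end{example}

One still gets an invariant of every open cone by cutting along the JSJ tori first.

\begin{corollary}
Let $M$ be compact, oriented and irreducible with toral boundary, with no assumption on $x$. Let $y,z$ be integral classes on an open segment along which $x$ is affine. For each hyperbolic JSJ piece $X$, either $y$ and $z$ both vanish on $X$, or $\overline\Gamma(y|_X)$ and $\overline\Gamma(z|_X)$ are defined and equivalent in $X$.
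\end{corollary}

\begin{proof}
The norm of a class is the sum of the norms of its restrictions to the JSJ pieces \cite[Proposition 3.5]{EN}. Each summand is convex, so each is affine along the segment. The norm of $X$ is non-degenerate. Hence the restriction of the segment to $X$ is zero or lies in one open Thurston cone of $X$. Now apply Corollary \ref{cone}.
\end{proof}

Agol and Zhang expect their theory to extend to homology classes of sutured manifolds. We have not addressed this. Theorem \ref{main} suggests that such an extension should be stated for $\overline\Gamma$, with walls coming from the sutured tori.

\end{document}
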